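# Unitary discriminants of characters without automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nebe's unitary condensation theorem computes the discriminant algebra of a non-real irreducible character χ of even degree, provided that χ has Schur index 1 and that an automorphism of order 2 carries χ to its complex conjugate. We remove both hypotheses. The discriminant algebra of every such character is the corestriction of one explicit quaternion symbol, built from traces that can be computed modulo primes. If some automorphism conjugates χ, we obtain a canonical square class, for every order of the automorphism and every Schur index. We also give formulas for finite reductive groups of arbitrary rank in odd characteristic, including $GL_N(q)$, $GU_N(q)$ and $E_8(q)$.

## 1. Introduction

Brauer groups are written additively, and $(a,b)$ is the class of a quaternion algebra. Over an étale algebra, symbols and corestrictions are taken factor by factor.

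Let $L=K(\sqrt\delta)$ be a quadratic field extension in characteristic 0. By a *unitary algebra* we mean a central simple $L$-algebra $A$ of even degree $n=2m$, with an involution $*$ inducing the conjugation of $L/K$. Its discriminant algebra has a class $\Delta(A)\in\mathrm{Br}(K)$ [KMRT, §10]. If $A=\mathrm{End}_L(V)$ and $*$ is adjoint to a Hermitian form $h$, then
$$\Delta(A)=(\delta,(-1)^m\det h).\tag{1}$$

Throughout, χ is a non-real irreducible character of even degree of a finite group $G$, afforded by a module $V$. For χ we take $L=\mathbb Q(\chi)$ and let $K$ be its real subfield. Let $A_\chi$ be the simple component of $\mathbb QG$ belonging to χ, with $g^*=g^{-1}$, and put $\Delta(\chi)=\Delta(A_\chi)$. This class determines the discriminants of the invariant Hermitian forms on all representations affording χ.

### 1.1 Known results

Nebe's theorem [Ne, Theorem 9.1, Proposition 9.3] is the following. Suppose that χ has Schur index 1, and that $\alpha\in\mathrm{Aut}(G)$ satisfies $\alpha^2=1$ and $\chi\circ\alpha=\bar\chi$. Let $\mathcal B_0$ be the simple component of $\mathbb Q[G\rtimes\langle\alpha\rangle]$ belonging to the induced character. Then
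$$\Delta(\chi)=m[\mathcal B_0]+(\delta,\mathrm{disc}^\alpha\chi)\qquad\text{or}\qquad\Delta(\chi)=m[\mathcal B_0],\tag{2}$$
according as the induced character has indicator $+$ or $-$. The square class $\mathrm{disc}^\alpha\chi$ is unramified at the primes not dividing $|G|$ and can be computed modulo primes.

No such α exists when $\mathrm{Out}(G)=1$. This excludes $E_8(p)$ for $p$ prime, and seven of the eight sporadic groups larger than $HN$, where the tables of [Ne] end.

For a general unitary algebra, Quéguiner [Qu] recovers Δ from the Hasse invariant of a trace form of dimension $n^2$, whose Gram matrix has $n^4$ entries. For groups of Lie type, Hoyer and Nebe [HN2] determined the unitary discriminants of $SL_3(q)$ and $SU_3(q)$. Hoyer [Ho] determined the *orthogonal* determinants of $GL_N(q)$ for odd $q$. These are the best results known to me.

### 1.2 A formula for every character

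Let $A$ be a unitary algebra and let $x,y\in A$ be self-adjoint. Put
$$f(X)=\mathrm{Nrd}(X-x),\qquad p(X)=\frac{f(X)-f(x)}{X-x},\qquad R(X,Y)=\mathrm{Trd}\big(p(X)\,y\,p(Y)\,y\big).$$
The polynomials $f$ and $R$ are determined by the $O(n^2)$ traces
$$\mathrm{Trd}(x^i)\quad(1\le i\le n),\qquad \mathrm{Trd}(x^iyx^jy)\quad(0\le i\le j<n).\tag{3}$$
Applying $*$ and the cyclicity of the trace shows that these lie in $K$ and that $R$ is symmetric. Call $(x,y)$ *regular* if $f$ is separable and $R$ vanishes at no pair of distinct roots of $f$. For a regular pair define étale algebras
$$E=K[\xi]=K[X]/(f),\qquad P=E[\xi']=E[Y]\big/\big(f(Y)/(Y-\xi)\big).$$
Let $Q\subset P$ be the fixed algebra of the exchange $\xi\leftrightarrow\xi'$. Then $\eta=(\xi-\xi')^2$ and $r=R(\xi,\xi')$ are units of $Q$.

**Theorem A.** *Let $A$ be any unitary algebra. The regular pairs form the non-vanishing set of a nonzero polynomial of degree $n^3-n$. For every regular pair,*
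$$\boxed{\ \Delta(A)=\mathrm{cor}_{Q/K}(\delta\eta,\ r)\ }\tag{4}$$
*and*
$$\Delta(A)\otimes_KE=(\delta,\ \mathrm N_{P/E}(r)).\tag{5}$$

Formula (4) can be written as $\mathrm{cor}_{Q/K}(\eta,r)+(\delta,\mathrm N_{Q/K}r)$, which has the shape of (2). It also covers the case where $L$ does not split $\Delta(A)$.

For condensation, let $S\le G$ be a subgroup such that $n=2m=\dim V^S$ is even and positive. Put $e=e_S=|S|^{-1}\sum_{s\in S}s$ and $A_S=eA_\chi e$. The choice $S=1$ is always allowed and gives $A_\chi$.

**Corollary.** *There are regular pairs $(x,y)$ in $A_S$ consisting of integer combinations of the elements $|S|\,e(g+g^{-1})e$. Suppose that in each of $x,y$ the absolute values of the coefficients sum to at most $M$. Then the traces (3) are algebraic integers. They, and hence $\Delta(A_S)$, are determined by the corresponding traces on the condensed modules modulo any set of primes $\mathfrak p\nmid|G|$ of $K$ with*
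$$\prod\mathrm N\mathfrak p>\big(2n(2|S|M)^{2n}\big)^{[K:\mathbb Q]}.$$

The difference $\Delta(\chi)-\Delta(A_S)$ is the contribution of $(1-e)V$. As in [Ne, §10.2], it is computed in $N_G(S)$ when all constituents of that module have even degree.

### 1.3 A square class for every conjugating automorphism

Let $\alpha\in\mathrm{Aut}(G)$ satisfy $\chi\circ\alpha=\bar\chi$ and $\alpha(S)=S$. It induces an $L/K$-semilinear automorphism of $A_\chi$ commuting with $*$. Put
$$\tau(z)=\alpha(z^*),\qquad a=\frac{\chi(1)}{|G|}\sum_{g\in G}\alpha(g)g\in A_\chi,\qquad\mathcal S=\{z-\tau(z)a: z\in A_S\}.$$

**Theorem B.** *With no assumption on the order of α or the Schur index of χ, the following hold.*

1. *The relations $jz=\alpha(z)j$ and $j^2=a$ make $\mathcal B=A_\chi\oplus A_\chi j$ a central simple $K$-algebra.*
2. *The set $\mathcal S$ lies in $A_S$ and contains units of $A_S$. There is a unique totally positive class $d_\alpha\in K^\times/K^{\times2}$ such that all these units have reduced norm in $d_\alpha L^{\times2}$.*
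3. *$\Delta(A_S)=m[\mathcal B]+(\delta,(-1)^md_\alpha)$.*
4. *The class $d_\alpha$ has even valuation at every prime not dividing $|G|$. It is determined by the quadratic residue symbols of reduced norms of elements of $\mathcal S$ at finitely many such primes of $L$.*

Formula (2) is a special case, as shown at the end of §4.

### 1.4 Groups of Lie type

Let $q$ be odd and put $q^*=(-1)^{(q-1)/2}q$. Let $G=\mathbf G(\mathbb F_q)$, where $\mathbf G$ is connected reductive with connected centre and irreducible root system. In type ${}^2A_{N-1}$ we take $G=GU_N(q)$, with the antidiagonal form. This covers $PGU_N(q)$ by inflation.

Let $B=TU$ be a Borel subgroup, let $W$ be the Weyl group of the BN-pair, and put $q_w=|BwB|/|B|$. Order the Frobenius orbits of positive roots by increasing height. Removing them one at a time gives normal subgroups $U=U_0\supset U_1\supset\cdots\supset1$ of $B$.

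If $V^U\ne0$, we use the following notation.

- θ is a character of $T$ occurring in $V^U$, with multiplicity $d$, stabiliser $W_\theta$ and $W$-orbit Ω.
- $L'=L(\theta)$ has real subfield $K'$. We put $\Gamma=\mathrm{Gal}(L'/L)$, $\nu=|\Gamma|$ and $o=|\Omega|/\nu$.
- For $\theta'\in\Omega$, $w(\theta')$ is the shortest element of $W$ carrying θ to $\theta'$.

**Theorem C.** *Put $2k=\chi(1)-\dim V^U$. Then $\Delta(\chi)=\Delta'+\Delta''$, with summands as follows. If $G\ne GU_N(q)$, then*
$$\Delta'=\tfrac{2k}{q-1}\,(\delta,q^*).$$
*For $GU_N(q)$, the class $\Delta'$ is the symbol (12) in §6.*

*If $V^U=0$, then $\Delta''=0$. Otherwise there are three cases.*

1. *Let ν be even. Choose an involution $\sigma\in\Gamma$, and let $\dot w$ be the Tits lift of $w=w(\theta^\sigma)$. Then $\theta(\dot w^2)=\pm1$. Put $\kappa=\delta$ for the sign $+$ and $\kappa=-1$ for the sign $-$. Then*
$$\Delta''=od\,\big(\delta^{\nu/2}\,\mathrm{disc}(K'/K),\ \kappa q_w\big).$$
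2. *Let ν be odd and $o$ even, and let $\theta_1,\dots,\theta_o$ represent $\Omega/\Gamma$. Then*
$$\Delta''=d\,\Big(\delta,\ (-1)^{o/2}\prod_jq_{w(\theta_j)}\Big).$$
3. *Let ν and $o$ be odd. Let $H_\chi$ be the simple component belonging to χ of the Iwahori–Hecke algebra of $W_\theta$ over $K'$, with its standard orthogonal involution. Then $d$ is even and*
$$\Delta''=\mathrm{cor}_{K'/K}\big(\tfrac d2[H_\chi]+(\delta,\mathrm{disc}\,H_\chi)\big).$$

For example, every χ outside the principal series of $GL_N(q)$, $G_2(q)$, $F_4(q)$ or $E_8(q)$ has unitary discriminant $(q^*)^{\chi(1)/(q-1)}$. For $GL_N(q)$, the algebra $H_\chi$ in case 3 is split, and its discriminant follows from the explicit type $A$ formula in [Ho].

### 1.5 Credit and scope

Theorem A is a unitary counterpart of the Knus–Parimala–Sridharan formula for orthogonal discriminants [KMRT, §7]. Its proof uses the standard description of Hermitian forms by étale subalgebras; see [BLP]. Its sum over pairs of roots is in the spirit of Kaletha's toral invariants over local fields [Ka].

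In Theorem B, the element $a$ and the square class in $L$ are the asymmetry and the determinant of τ in the sense of Cortella and Tignol [CT], up to conventions. The sum defining $a$ extends the twisted indicator of [KM]. The new points are the descent to $K$ and the formula for Δ. In Theorem C, the idea of splitting off $V^U$ comes from [HN1] and [Ne, §10.4].

The Corollary reconstructs integers, so it needs more primes than a square class computation does. No machine computations are reported here. Theorem C does not treat even $q$ or disconnected centres.

## 2. Preliminaries

Hermitian forms are linear in the first variable. Discriminant algebras and corestriction commute with field extension. We use the projection formula $\mathrm{cor}(u,v)=(u,\mathrm Nv)$ for $u\in K^\times$, and the following standard facts.

**(P1) Generic splitting.** Let $F$ be the function field of the Weil restriction to $K$ of the Severi–Brauer variety of $A$. Then $F/K$ is regular, $F'=F\otimes_KL$ splits $A$, and $\mathrm{Br}(K)\to\mathrm{Br}(F)$ is injective [MT, Corollary 2.12]; see [Ne, §4.1]. Identities between Brauer classes may therefore be checked with $A$ split.

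**(P2) Additivity.** For a self-adjoint idempotent $e$ of even rank, write $\Delta(e)=\Delta(eAe)$. By (1) and (P1), this is additive on orthogonal idempotents.

**(P3) Transfer.** Let $K_1$ be an étale $K$-algebra and $h_1$ a nondegenerate Hermitian form of rank $l$ over $K_1\otimes L$. Diagonalising $h_1$ gives, modulo norms,
$$\det(\mathrm{Tr}\,h_1)=\mathrm{disc}(K_1/K)^l\,\mathrm N_{K_1/K}(\det h_1).\tag{6}$$
Suppose that $K_1\otimes L$ is a subfield of $A$, that $K_1$ consists of self-adjoint elements, and that the centraliser $C$ of this subfield has even degree. Then (1), (6) and (P1) give $\Delta(A)=\mathrm{cor}_{K_1/K}\Delta(C)$.

**(P4) Descent.** Suppose $A=A_0\otimes_KL$ with $A_0^*=A_0$. Then $\Delta(A)=m[A_0]+(\delta,\mathrm{disc}\,A_0)$ if the involution on $A_0$ is orthogonal, and $\Delta(A)=m[A_0]$ if it is symplectic [KMRT, §10], [Ne, §4.2].

## 3. Proof of Theorem A and the Corollary

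**Regular pairs.** Let $\xi_1,\dots,\xi_n$ be the roots of $f$. The expression
$$\mathrm{disc}(f)\prod_{i<j}R(\xi_i,\xi_j)$$
is symmetric in the roots, so it is a polynomial function of $(x,y)$ over $K$. It is homogeneous of degree $n(n-1)+2n\binom n2=n^3-n$.

Over an algebraic closure $\bar K$, the space of self-adjoint elements becomes $A\otimes_L\bar K=M_n(\bar K)$. If $x$ is diagonal with distinct entries, then $p(\xi_i)$ is $f'(\xi_i)$ times the $i$-th diagonal matrix unit. Hence
$$R(\xi_i,\xi_j)=f'(\xi_i)f'(\xi_j)\,y_{ij}y_{ji}.\tag{7}$$
Taking all $y_{ij}=1$ shows that the polynomial is nonzero.

**A model for $x$.** Fix a regular pair. By (P1) it suffices to prove (4) when $A=\mathrm{End}_L(V)$, with Hermitian form $h$. The same is true for (5): apply (P1) over each factor of $E$ not containing $\sqrt\delta$. Over a factor containing $\sqrt\delta$ both sides vanish, because that factor splits $A$ and $\Delta(A)\otimes L=m[A]$.

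Since $f$ is separable, we may identify $V$ with $L[X]/(f)$ so that $x$ is multiplication by $X$. Let the bar act on the coefficients of polynomials. As $x$ is self-adjoint, $h(v,w)=h(v\bar w,1)$. The trace form is nondegenerate, so
$$h(v,w)=\sum_i\mu(\xi_i)\,v(\xi_i)\,\bar w(\xi_i)$$
for a unique $\mu\in E\otimes L$. Since $h$ is Hermitian and nondegenerate, $\mu\in E^\times$.

Put $\lambda=\mu f'\in E^\times$. We have $\mathrm{disc}(f)=(-1)^m\mathrm N_{E/K}(f')$, so (6) gives $\det h=(-1)^m\mathrm N_{E/K}(\lambda)$. Thus
$$\Delta(A)=(\delta,\mathrm N_{E/K}\lambda).\tag{8}$$

**A kernel for $y$.** Again by nondegeneracy of the trace form, there is a unique $k\in L[X,Y]$, of degree less than $n$ in each variable, with
$$(yv)(\xi_i)=\sum_jk(\xi_i,\xi_j)\,\mu(\xi_j)\,v(\xi_j).$$
Self-adjointness of $y$ says that $k(Y,X)=\bar k(X,Y)$. Therefore $k=k_0+\sqrt\delta\,(X-Y)k_1$ with symmetric polynomials $k_0,k_1\in K[X,Y]$.

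Substitute $y_{ij}=k(\xi_i,\xi_j)\mu(\xi_j)$ in (7). Writing $k,k_0,k_1$ also for their values at $(\xi,\xi')$, we obtain
$$r=\lambda(\xi)\lambda(\xi')\,k\bar k,\qquad k\bar k=k_0^2-\delta\eta k_1^2,\qquad k_0,k_1\in Q.\tag{9}$$
By regularity, $k\bar k$ is a unit.

**Proof of (4).** By (9), $k\bar k$ is a norm from $Q[\sqrt{\delta\eta}]$, so $(\delta\eta,k\bar k)=0$. Also $\lambda(\xi)\lambda(\xi')$ is a norm from $P=Q[\sqrt\eta]$, so $(\eta,\lambda(\xi)\lambda(\xi'))=0$. Hence
$$(\delta\eta,r)=(\delta,\lambda(\xi)\lambda(\xi'))\quad\text{in }\mathrm{Br}(Q).$$
Each root lies in $n-1$ unordered pairs, so
$$\mathrm N_{Q/K}\big(\lambda(\xi)\lambda(\xi')\big)=(\mathrm N_{E/K}\lambda)^{n-1}.$$
Since $n-1$ is odd, the projection formula and (8) give (4).

**Proof of (5).** By (9),
$$\mathrm N_{P/E}(r)=\lambda^{n-2}\,\mathrm N_{E/K}(\lambda)\,c\bar c,\qquad c=\mathrm N_{P\otimes L/E\otimes L}(k).$$
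Since $n-2$ is even, (8) gives (5). ∎

**Proof of the Corollary.** The elements $z_g=|S|e(g+g^{-1})e$ span the self-adjoint part of $A_S$ over $\mathbb Q$. The polynomial of Theorem A is therefore a nonzero polynomial in their coefficients, and it is nonzero at some integer point.

On $V^S$, the element $z_g$ acts as $\sum_{s\in S}s(g+g^{-1})\in\mathbb ZG$, which maps $V$ into $V^S$. So the traces (3) are values of χ on $\mathbb ZG$. They are algebraic integers, and modulo a prime not dividing $|G|$ they reduce to the traces on the condensed module.

In every Galois conjugate of $V$, the operators $x,y$ have norm at most $2|S|M$. The words in (3) have length at most $2n$. Hence all conjugates of these traces have absolute value at most $n(2|S|M)^{2n}$. If two integers with this bound are congruent modulo $\prod\mathfrak p$, their difference has absolute norm less than $\prod\mathrm N\mathfrak p$, and so it is zero. ∎

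**Evaluating the formula.** The local invariant of (4) at a place $v$ is the sum of the local invariants of $(\delta\eta,r)$ at the places of $Q$ above $v$. For $\Delta(\chi)$, only infinite places and divisors of $|G|$ can contribute [Ne, Corollary 6.4]. If $f$ has a root in an extension of $K_v$ of odd degree, then (5) gives the invariant at $v$ as a single Hilbert symbol.

## 4. Proof of Theorem B

Take $F,F'$ as in (P1), and write $A_\chi\otimes_KF=\mathrm{End}_{F'}(V)$ with Hermitian form $h$. By Skolem–Noether, $\alpha(z)=JzJ^{-1}$ for a semilinear bijection $J$ of $V$. Since α commutes with $*$, the Hermitian form $h(Jw,Jv)$ has the same adjoint involution as $h(v,w)$. Hence
$$h(Jw,Jv)=\lambda h(v,w)\quad\text{for some }\lambda\in F^\times.$$
The bilinear form $b(v,w)=h(v,Jw)$ therefore satisfies
$$b(v,zw)=b(\tau(z)v,w)\tag{10}$$
and $b(w,v)=b(\lambda^{-1}J^2v,w)$.

By the Schur relations, $\frac{\chi(1)}{|G|}\sum_g g\otimes g^{-1}$ acts on $V\otimes V$ by exchanging the factors. Together with (10), this gives $b(w,v)=b(av,w)$. Thus $a=\lambda^{-1}J^2$. It follows that $\alpha(a)=a$ and $\alpha^2(z)=aza^{-1}$. In particular $a$ commutes with $e$, so $\mathcal S\subset A_S$.

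**Part 1.** The last two identities make $\mathcal B$ associative. Choose a basis of $V$ and write $J=M_0\iota$, where ι conjugates coordinates. The element $M_0^{-1}j$ of $\mathcal B\otimes F$ acts on matrices by entrywise conjugation, and its square is $\lambda^{-1}(M_0^{-1}J)^2=\lambda^{-1}$. So $\mathcal B\otimes F$ is a matrix algebra over the quaternion algebra $(\delta,\lambda^{-1})$. Hence $\mathcal B$ is central simple and $[\mathcal B]_F=(\delta,\lambda)$.

**Existence in part 2.** The map $J$ preserves $eV$, so $b$ is nondegenerate on $eV$. From now on, determinants refer to a fixed basis of $eV$. We have
$$b(zw,v)=b(av,zw)=b(\tau(z)av,w).$$
Thus $z\mapsto b(z\,\cdot,\cdot)$ identifies $\mathcal S\otimes_LF'$ with the alternating forms on $eV$. As $n$ is even and $L$ is infinite, $\mathcal S$ contains units. For each such unit $z$, the product $\mathrm{Nrd}(z)\det b$ is the square of a Pfaffian. Since $L$ is algebraically closed in $F'$, the class $\mathrm{Nrd}(z)L^{\times2}$ is independent of $z$.

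Let $M_1$ be the matrix of $J$ on $eV$. Then
$$\det b=\det h\cdot\overline{\det M_1},\qquad \mathrm N_{F'/F}(\det M_1)=\lambda^{2m}.$$
By Hilbert 90, $\overline{\det M_1}=\lambda^mc/\bar c$ for some $c\in F'^\times$. Hence
$$\mathrm{Nrd}(z)\in d_FF'^{\times2},\qquad d_F:=\lambda^mc\bar c\det h\in F^\times.$$
So $\mathrm N_{L/K}(\mathrm{Nrd}\,z)$ is a square in $F$, and therefore in $K$. By Hilbert 90 again, $\mathrm{Nrd}(z)=c_1u/\bar u$ with $c_1\in K^\times$ and $u\in L^\times$. Put $d_\alpha=c_1u\bar u$, so that $\mathrm{Nrd}(z)\in d_\alpha L^{\times2}$.

Now $F^\times\cap F'^{\times2}=F^{\times2}\cup\delta F^{\times2}$. Multiplying $d_\alpha$ by δ if necessary, we may assume that $d_\alpha\in d_FF^{\times2}$.

**Part 3.** Over $F$ we have
$$(\delta,(-1)^m\det h)=m(\delta,\lambda)+(\delta,(-1)^md_\alpha).$$
By (P1), this proves the formula.

**Positivity and uniqueness in part 2.** At a real place of $K$, repeat the computation of part 1 over $\mathbb R$. There $h$ is definite, so $\lambda>0$ and $\mathcal B$ splits. Also $\Delta(A_S)=(\delta,(-1)^m)$ there, and $\delta<0$. Part 3 now forces $d_\alpha>0$. The only other square class of $K$ with the same image in $L$ is $\delta d_\alpha$, which is totally negative.

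**Part 4.** Let $\mathfrak P\nmid|G|$ be a prime of $L$, with completed valuation ring $O$. It is odd and unramified over $K$. The image of $OG$ in $A_\chi\otimes_LL_{\mathfrak P}$ is a full matrix ring $\mathrm{End}_O(\Lambda)$, and it is stable under τ. Since $O$ is local, there is a unimodular bilinear form $b$ on Λ satisfying (10). Its restriction to $e\Lambda$ is unimodular because $\tau(e)=e$.

The Pfaffian argument above used only (10) and the Schur relations. So $d_\alpha$ has the same square class in $L_{\mathfrak P}$ as the unit $\det b$, and its valuation is even. The same argument modulo $\mathfrak P$ shows that there are invertible elements $z-\tau(z)a$ on $e\Lambda/\mathfrak Pe\Lambda$, and that their determinants have the residue symbol of $\det b$.

Only finitely many square classes of $K$ have even valuation outside $|G|$. The totally positive ones remain distinct in $L$. By Chebotarev's theorem, finitely many residue symbols distinguish them. ∎

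**Extensions of index two.** Suppose α is conjugation by $t\in\mathcal G\setminus G$, where $\mathcal G=G.2$ need not split. Then $a$ and $t^2$ induce the same automorphism, so $a=\epsilon t^2$ for a scalar ε. It is real because $\alpha(a)=a$. Taking traces gives
$$\epsilon=|G|^{-1}\sum_g\chi\big((t^{-1}g)^2\big),$$
which is the indicator of the induced character. If $\mathcal B_0$ is the corresponding component of $\mathbb Q\mathcal G$, the computation in part 1 gives $[\mathcal B]=[\mathcal B_0]+(\delta,\epsilon)$.

Now let $t^2=1$ and $S=1$. If $\epsilon=1$, the α-fixed skew units lie in $\mathcal S$ and have totally positive reduced norm, so $(-1)^md_\alpha=\mathrm{disc}^\alpha\chi$. If $\epsilon=-1$, then $1\in\mathcal S$ and $d_\alpha=1$. This recovers both cases of (2).

## 5. Anticommuting pairs

For $z\in L$ with $z\bar z=1$, write $z=u/\bar u$ and put $\mathrm{sn}(z)=u\bar u\in K^\times/K^{\times2}$. This is a well-defined homomorphism. Explicitly, $\mathrm{sn}(-1)=-\delta$, and $\mathrm{sn}(z)=2+z+\bar z$ otherwise.

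The following lemma contains the $Q_8$-trick of [Ne, §8.1] as a special case.

**Lemma.** *Let $A$ be a unitary algebra of degree $2m$. Suppose $s,t\in A$ and $c,\mu\in K^\times$ satisfy*
$$s^*=-s,\qquad s^2=c,\qquad t^*t=\mu,\qquad ts=-st.$$
*Then*
$$\Delta(A)=\big(c,\ (-\mu)^m\,\mathrm{sn}(\mu^{-m}\,\mathrm{Nrd}\,t)\big).$$

*Proof.* Write $\mathrm{Nrd}\,t=\mu^mu/\bar u$.

First let $m=1$. Then $t$ has trace 0, so $t^2=-\mu u/\bar u$. The element $j=\bar ut$ satisfies $j^2=-\mu u\bar u=-j^*j$, so $j^*=-j$. Thus $s$ and $j$ generate the quaternion $K$-algebra $(c,-\mu u\bar u)$ with its symplectic involution. Apply (P4).

For general $m$, assume by (P1) that $A=\mathrm{End}_L(V)$, with form $h$. Put $K_1=K[s/\sqrt\delta]$ and $L_1=K_1\otimes L$. The algebra $K_1$ is quadratic étale of discriminant $c/\delta$ and consists of self-adjoint elements. Conjugation by $t$ induces its nontrivial automorphism σ. Hence $V$ is free of rank $m$ over $L_1$.

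Write $h=\mathrm{Tr}_{L_1/L}h_1$. The Hermitian form $h_1$ is unique, so $h_1(tv,tw)=\mu\,\sigma(h_1(v,w))$.

Consider the two-dimensional $L$-space $\bigwedge^m_{L_1}V$ with the form $\hat h=\mathrm{Tr}\bigwedge^mh_1$. On it, multiplication by $s$ and the map $\hat t=\bigwedge^mt$ satisfy the hypotheses of the lemma, with multiplier $\mu^m$.

With respect to the two eigenspaces of $s$ over $\bar L$, the matrix of $t$ has zero diagonal blocks and off-diagonal blocks $t_1,t_2$. So $\det t=(-1)^m\det t_1\det t_2$ and $\det\hat t=-\det t_1\det t_2$. The case $m=1$ gives
$$(\delta,-\det\hat h)=\big(c,-\mu^m(-\delta)^{m-1}u\bar u\big)=\big(c,(-\mu)^mu\bar u\big)+(m-1)(c,\delta).$$
By (6), $\det h=(c/\delta)^{m-1}\det\hat h$. Since $(\delta,-c/\delta)=(\delta,c)$, we get
$$\Delta(A)=(\delta,-\det\hat h)+(m-1)(\delta,c).$$
The two multiples of $(\delta,c)$ cancel. ∎

## 6. Proof of Theorem C

We show that $\Delta(1-e_U)=\Delta'$ and $\Delta(e_U)=\Delta''$. The theorem then follows from (P2).

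### 6.1 The complement of $V^U$

Let $U''\lhd U'$ be subgroups with $U'/U''\cong(\mathbb F_q,+)$. Suppose $t\in G$ normalises both and acts on the quotient as multiplication by a non-square. Put $\pi=e_{U''}-e_{U'}$. We claim that π has even rank $2l$ and that
$$\Delta(\pi)=\big(q^*,\ (-1)^l\,\mathrm{sn}\det(t\mid\pi V)\big).\tag{11}$$

Let ω be the quadratic character of $\mathbb F_q^\times$. Put $g=\pi\sum_{u\ne0}\omega(u)[u]$, where $[u]\in U'$ lifts $u$. On each eigenspace of $U'/U''$ in $\pi V$, the element $g$ acts by a quadratic Gauss sum. Thus
$$g^2=q^*\pi,\qquad g^*=\omega(-1)g,\qquad tg=-gt.$$
In particular the rank of π is even. If $q\equiv3\pmod4$, the Lemma with $s=g$ gives (11).

If $q\equiv1\pmod4$, take $s=\sqrt\delta\,g$. The Lemma gives (11) with the extra term $l(\delta,-1)$, because the values of sn are norms from $L$. A non-square now has order divisible by 4 and permutes the nontrivial characters of $\mathbb F_q$ freely. So $l$ is even and the extra term vanishes. This proves the claim.

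Each layer $U_{i-1}/U_i$ is the additive group of $\mathbb F_q$, $\mathbb F_{q^2}$ or $\mathbb F_{q^3}$. The torus $T$ acts on it by multiplication through a root β.

**Non-unitary types.** There is an $\mathbb F_q$-rational cocharacter $y$ with $\langle\beta,y\rangle=1$, for the following reasons.

- For split $\mathbf G$, we need β to be primitive in the character lattice $X$. As $\langle\beta,\beta^\vee\rangle=2$, the only alternative is $\beta/2\in X$. This would give 2-torsion in $X$ modulo the root lattice, which is impossible for connected centre and odd $q$.
- In types ${}^2D_N$ ($N\ge4$), ${}^3D_4$ and ${}^2E_6$, the Frobenius-fixed roots form a system of type $D_{N-1}$, $A_2$ or $D_4$, respectively, which spans the fixed space. The orbit sum of β is nonzero, so β is not orthogonal to this system. The system is irreducible of rank at least 2, so it contains a root other than $\pm\beta$ that is not orthogonal to β. Take $y$ to be its coroot, up to sign.

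Let γ generate $\mathbb F_q^\times$ and put $t=y(\gamma)$. Refine the layer by a flag of $\mathbb F_q$-subspaces, so that (11) applies to each step. The group $\langle t\rangle$ has order $q-1$ and permutes the nontrivial characters of the step regularly. So $\pi V$ is a sum of, say, $j$ regular representations of $\langle t\rangle$.

Then $2l=j(q-1)$ and $\det(t\mid\pi V)=(-1)^j$. Formula (11) becomes
$$\Delta(\pi)=j\,(q^*,-\omega(-1)\delta)=j\,(q^*,\delta).$$
For $q\equiv1\pmod4$, the last equality holds because $q$ is a sum of two squares. Summing over all steps gives $\Delta'$.

**Unitary groups.** On a layer of order $q^2$, the torus acts transitively on the nonzero elements. So the corresponding rank is divisible by $q^2-1$, and hence by 4. Formula (11), with $q^2$ in place of $q$, shows that this layer contributes 0.

Let γ generate $\mathbb F_{q^2}^\times$ and put
$$t_0=\mathrm{diag}(\gamma,\dots,\gamma,1,\gamma^{-q},\dots,\gamma^{-q}),$$
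omitting the middle entry when $N$ is even. On every layer of order $q$, this element acts as the non-square $\gamma^{q+1}\in\mathbb F_q^\times$. Let $V^\circ$ be the direct sum of the $T$-modules $V^{U_i}/V^{U_{i-1}}$ over those layers. Summing (11) gives
$$\Delta'=\big(q^*,\ (-1)^k\,\mathrm{sn}\det(t_0\mid V^\circ)\big).\tag{12}$$

In all types $1-e_U$ has even rank, so $\dim V^U$ is even.

### 6.2 The space $V^U$

Assume $V^U\ne0$. Let $V_\theta$ be the θ-eigenspace of $T$ on $V^U$, and let $e_\theta\in L'B$ be its idempotent. We use two standard facts.

- Since the centre is connected, $W_\theta$ is a reflection subgroup of $W$, and $e_\theta\mathbb CGe_\theta$ is its Iwahori–Hecke algebra. The generators $T_s$ are multiples of $e_\theta\dot se_\theta$. They satisfy $(T_s-p_s)(T_s+1)=0$, where $p_s>1$ is a power of $q$. See [Ca, Chapter 10] and [Lu, Theorem 8.6].
- Every coset of a reflection subgroup has a unique shortest element [Dy].

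For a representative $\dot w$ of $w$, put $Y_{\dot w}=q_we_U\dot we_U$. Then $Y_{\dot w}^*=Y_{\dot w^{-1}}$, and $Y_{\dot w}$ maps $V_\theta$ to $V_{w\theta}$. The Bruhat decomposition shows that these elements multiply when lengths add. For a simple reflection $s$, it also gives
$$Y_{\dot s}^*Y_{\dot s}-q_se_U\in\mathrm{span}\{Y_{\dot st}:t\in T\}.$$
The left side preserves $V_\theta$, while the right side maps it to $V_{s\theta}$. So $Y_{\dot s}^*Y_{\dot s}=q_s$ on $V_\theta$ whenever $s\theta\ne\theta$.

Let $w=w(\theta')$. Each letter of a reduced word for $w$ moves the character to which it is applied, since otherwise it could be deleted. Hence $Y_{\dot w}:V_\theta\to V_{\theta'}$ is a similitude with multiplier $q_w$. The same holds on all Galois conjugates of θ. The $Y_{\dot w}$ span $e_U\mathbb CGe_U$, which acts irreducibly on $V^U$. So the characters of $T$ on $V^U$ are exactly those in Ω, each with multiplicity $d$.

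The group Γ acts freely on Ω. Its orbits give self-adjoint idempotents $e_1,\dots,e_o\in A_\chi$ of rank $\nu d$, with $e_1$ belonging to θ. Let $\theta_1,\dots,\theta_o$ represent the orbits. After the extension (P1), the similitudes give
$$\det(h|_{V^U})=\det(h|_{e_1V})^o\prod_jq_{w(\theta_j)}^{\nu d}.$$
This proves **case 2**.

In the other cases $\nu d$ is even, so $\Delta(e_U)=o\,\Delta(e_1)$. We identify $LTe_1$ with $L'$ by means of θ. The involution acts on it as complex conjugation.

**Case 1.** From $w\theta=\theta^\sigma$ and $\sigma^2=1$ we get $w^{-1}\theta=\theta^\sigma$. Uniqueness of the shortest element gives $w^2=1$. The Tits lift $\dot w$ for a Frobenius-stable pinning lies in $G$ and satisfies $\dot w^4=1$. So $\epsilon=\theta(\dot w^2)=\pm1$.

Let $K''$ be the fixed field of σ in $K'$, and write $K'=K''(\sqrt{c})$. Let $C$ be the centraliser of $K''L$ in $e_1A_\chi e_1$. It has degree $2d$.

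The element $t=Y_{\dot w}e_1$ induces σ on $L'$. It therefore lies in $C$ and anticommutes with the skew element $s=\sqrt c\sqrt\delta$. We have $t^*t=q_w$ and $t=\epsilon t^*$. Hence $t^2=\epsilon q_w$ and $\mathrm{Nrd}_C(t)=(-\epsilon q_w)^d$. The Lemma gives
$$\Delta(C)=d\,(c\delta,\kappa q_w).$$
Modulo squares, $\mathrm N_{K''/K}(c\delta)=\mathrm{disc}(K'/K)\,\delta^{\nu/2}$. Now (P3) and the projection formula prove case 1.

**Case 3.** Here $d$ is even. By (P3), $\Delta(e_U)=\mathrm{cor}_{K'/K}\Delta(C)$, where $C$ is the centraliser of $L'$ in $e_1A_\chi e_1$. As an algebra with involution, $C$ is the simple component of $e_\theta L'Ge_\theta$ acting on $V_\theta$.

Write $T_s=c_sb_s$ with $b_s=e_\theta\dot se_\theta\in L'G$. The quadratic relation for $b_s$ has linear coefficient $(p_s-1)/c_s\neq0$, so $c_s\in L'$. Moreover $T_s^*$ is a multiple of $T_s$ satisfying the same quadratic relation. As $p_s\ne1$, this forces $T_s^*=T_s$.

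Thus $e_\theta L'Ge_\theta$, with its involution, is obtained by scalar extension from the rational Iwahori–Hecke algebra with its standard involution. That algebra splits over $\mathbb R$ [GP, §9.3]. Its character on $V_\theta$ therefore has values in $L'\cap\mathbb R=K'$, and $C=H_\chi\otimes_{K'}L'$. The involution on $H_\chi$ is positive and $H_\chi$ splits over $\mathbb R$, so the involution is orthogonal. Now (P4) proves case 3. ∎

### 6.3 Two checks

For the faithful characters of degree 2 of $GL_2(3)$, Theorem C gives $(-2,-3)=(-1,-1)$. This agrees with restriction to $Q_8$.

Extend the characters numbered 27 and 28 of $SU_3(7)$ to $GU_3(7)$, trivially on the centre. The restriction data in [Ne, §10.4] give $L=\mathbb Q(i)$, $L'=\mathbb Q(\zeta_{12})$, $o=d=1$, $k=171$ and $\det(t_0\mid V^\circ)=1$. Theorem C gives
$$\Delta(\chi)=(-7,-1)+(-3,-7)=(-1,21),$$
in agreement with the discriminant 21 found there.

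## References

- [BLP] E. Bayer-Fluckiger, T.-Y. Lee, R. Parimala, *Embeddings of maximal tori in classical groups and explicit Brauer–Manin obstruction*, arXiv:1410.5067.
- [Ca] R. W. Carter, *Finite Groups of Lie Type*, Wiley, 1985.
- [CT] A. Cortella, J.-P. Tignol, *The asymmetry of an anti-automorphism*, J. Pure Appl. Algebra 167 (2002), 175–193.
- [Dy] M. Dyer, *Reflection subgroups of Coxeter systems*, J. Algebra 135 (1990).
- [GP] M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford, 2000.
- [Ho] L. Hoyer, *Orthogonal determinants of $GL_n(q)$*, arXiv:2412.10797.
- [HN1] L. Hoyer, G. Nebe, *Orthogonal determinants of $SL_3(q)$ and $SU_3(q)$*, arXiv:2308.09577.
- [HN2] L. Hoyer, G. Nebe, *Unitary discriminants of $SL_3(q)$ and $SU_3(q)$*, preprint.
- [Ka] T. Kaletha, *Epipelagic L-packets and rectifying characters*, Invent. Math. 202 (2015).
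- [KM] N. Kawanaka, H. Matsuyama, *A twisted version of the Frobenius–Schur indicator and multiplicity-free permutation representations*, Hokkaido Math. J. 19 (1990).
- [KMRT] M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, *The Book of Involutions*, AMS, 1998.
- [Lu] G. Lusztig, *Characters of Reductive Groups over a Finite Field*, Princeton, 1984.
- [MT] A. Merkurjev, J.-P. Tignol, *The multipliers of similitudes and the Brauer group of homogeneous varieties*, J. Reine Angew. Math. 461 (1995).
- [Ne] G. Nebe, *Unitary discriminants of characters*, arXiv:2411.06235.
- [Qu] A. Quéguiner, *Cohomological invariants of algebras with involution*, J. Algebra 194 (1997).
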